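\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Gr}{G^{(3)}}
\newcommand{\sm}{\setminus}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.}\enspace}

\begin{document}

\title[Steiner triple systems in randomly augmented hypergraphs]
{Steiner triple systems in randomly augmented hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider spanning Steiner triple systems in $3$-uniform hypergraphs that
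consist of a deterministic part and a random part. By theorems of Keevash and
of Jain and Pham, such a system appears in the purely random hypergraph on
$n\equiv1,3\pmod 6$ vertices when the number of triples has order $n^2\log n$.
We prove that any linear lower bound on the minimum codegree of the
deterministic part removes the logarithm. If every pair lies in at least
$\alpha n$ deterministic triples, then $O_\alpha(n^2)$ random triples create a
Steiner triple system with probability tending to one. For every $\alpha<5/9$
this order of magnitude is best possible.
\end{abstract}

\maketitle

\section{Introduction}

All graphs and hypergraphs below have the vertex set $V=\{1,\dots,n\}$. We
identify a graph with its set of pairs and a \emph{$3$-graph} with its set of
triples. The \emph{minimum codegree} $\delta_2(G)$ of a $3$-graph $G$ is the
least number of triples of $G$ containing a given pair. A \emph{Steiner triple
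system} is a $3$-graph in which each pair of vertices lies in exactly one
triple. Kirkman~\cite{Kir} showed that one exists if and only if
$n\equiv1,3\pmod6$, and we call such $n$ \emph{admissible}.

Let $\Gr(n,p)$ be the random $3$-graph containing each triple independently
with probability~$p$. For $\alpha\in[0,1)$ and $p=p(n)$ we say that
$(\alpha,p)$ \emph{ensures a Steiner triple system} if
\[
 \min_G\PP\bigl(G\cup\Gr(n,p)\text{ contains a Steiner triple system}\bigr)
 \longrightarrow 1
\]
as $n\to\infty$ through admissible values. Here $G$ ranges over the $3$-graphs
with $\delta_2(G)\ge\alpha n$. The problem is to find, for given $\alpha$, the
smallest such $p$.

The case $p=0$ is a Dirac-type problem. Lee~\cite{Lee} proved that
$\alpha=0.88$ suffices and conjectured that the threshold is $3/4$. His
constant was later lowered by Zheng~\cite{Zhe}.

The case $\alpha=0$ is the threshold problem for Steiner triple systems. Sah,
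Sawhney, and Simkin~\cite{SSS} obtained the upper bound $n^{-1+o(1)}$, and
Kang, Kelly, K\"uhn, Methuku, and Osthus~\cite{KKKMO} improved it to
$O(\log^2n/n)$. Finally, Keevash~\cite{Kee} and Jain and Pham~\cite{JP} showed
that the threshold has order $\log n/n$. The logarithm is necessary, because
every pair has to lie in some triple.

For $\alpha>0$ this obstruction disappears. Starting with the work of Bohman,
Frieze, and Martin~\cite{BFM} on Hamiltonian cycles, it has been shown for many
spanning structures that the logarithm disappears with it. We prove that this
happens for Steiner triple systems as well.

\begin{theorem}\label{thm:main}
For every $\alpha\in(0,1)$ there is a constant $C=C(\alpha)$ such that
$(\alpha,p)$ ensures a Steiner triple system whenever $p=p(n)\ge C/n$.
\end{theorem}

To our knowledge, for small $\alpha$ no bound better than the purely random one,
$O(\log n/n)$, was known. The closest earlier results concern structures that
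cover every \emph{vertex} exactly once. Perfect matchings in randomly augmented
hypergraphs were found by Krivelevich, Kwan, and Sudakov~\cite{KKS}, and
factors by Chang, Han, Kohayakawa, Morris, and Mota~\cite{CHKMM} (see
also~\cite{CHMS}). The triangle packings studied by Cheng, Liu, Wang, and
Yan~\cite{CLWY} belong to a different model, where pairs rather than triples
are added at random.

The proof rests on an idea from the work of Dudek, Reiher, Ruci\'nski, and
Schacht~\cite{DRRS} on powers of Hamiltonian cycles. The gadgets needed for
absorption may fail to exist in $G$, and they may be too dense to appear in the
random part. One therefore splits each gadget in two. The larger piece occurs
in $G$ with positive density by supersaturation, and the missing piece is so
sparse that the random part completes many of these copies. In~\cite{DRRS} the
missing piece is a single edge or a linear forest. For us it is a configuration
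of five triples. We combine these gadgets with the refined absorption theorem
of Delcourt and Postle~\cite{DP}.

Theorem~\ref{thm:main} is optimal up to the value of $C$ for every
$\alpha<5/9$. Indeed, choose $\beta>2/3$ with $1-\beta^2>\alpha$. Let $R$ be a
graph with $(\beta+o(1))\binom n2$ edges in which any two vertices have
$(\beta^2+o(1))n$ common neighbours, for instance a typical random graph. Let
$G$ consist of the triples that are not triangles of $R$, so that
$\delta_2(G)\ge\alpha n$ for large $n$. A Steiner triple system has
$\frac13\binom n2$ triples, and each triple of $G$ covers at most two edges of
$R$. Hence every Steiner triple system has at least
$(\beta-\frac23-o(1))\binom n2$ triples outside $G$. If $p\le c/n$ with
$c<3\beta-2$, then with probability tending to one $\Gr(n,p)$ has fewer triples
than that.

It would be interesting to determine how $C$ depends on $\alpha$, and for which
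$\alpha\ge5/9$ a probability $p=o(1/n)$ suffices. The corresponding questions
for Latin squares and for designs with larger blocks are not settled here.

\section{Method of Absorption}\label{sec:method}

We follow the absorption method of R\"odl, Ruci\'nski, and
Szemer\'edi~\cite{RRS} and derive Theorem~\ref{thm:main} from four
propositions. Some terminology is needed first.

For a triple $T$ let $\partial T$ be the graph formed by its three pairs. Given
a $3$-graph $H$, a graph is \emph{$H$-decomposable} if it is a disjoint union
of graphs $\partial T$ with $T\in H$. Disjointness of graphs always refers to
their pairs. A graph is \emph{divisible} if all its degrees are even and its
number of edges is a multiple of three. Decomposable graphs are divisible, and
$K_n$ is divisible for admissible~$n$. Our goal is to show that $K_n$ is
$H$-decomposable for $H=G\cup\Gr(n,p)$.

For a graph or a $3$-graph, $\Delta$ denotes the largest number of edges
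containing one vertex. We write \emph{a.a.s.}\ for ``with probability
$1-o(1)$'', where the error term is uniform over all deterministic objects in
the statement. Throughout, $n$ is sufficiently large in terms of all constants.

An \emph{$H$-booster} for a triple $T$ is a graph $B$, disjoint from
$\partial T$, such that both $B$ and $B\cup\partial T$ are $H$-decomposable.
Once $B$ has been set aside, we may behave as if $T$ belonged to $H$. The name
and this use of boosters are taken from Delcourt, Kelly, and Postle~\cite{DKP}.

A large codegree alone does not provide boosters. For example, let $G$ consist
of the triples spanning an even number of edges of a typical random graph $R$
of density $1/2$. Then $\delta_2(G)=(1/2-o(1))n$, but by parity no triple
outside $G$ has a $G$-booster. The first proposition, which is the heart of the
paper, says that a few random triples remove all obstructions of this kind. It
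is proved in Section~\ref{sec:booster}.

\begin{prop}[Booster Lemma]\label{prop:booster}
For all $\alpha,\eps\in(0,1)$ there exists $\rho>0$ with the following
property. Let $G$ be a $3$-graph with $\delta_2(G)\ge\alpha n$, let $W$ be a
graph with $\Delta(W)\le\rho n$, and let $\cF$ be a family of triangles of $W$
with $\Delta(\cF)\le\rho n$.

Then a.a.s., for $H=G\cup\Gr(n,6/n)$, there are $H$-boosters $B_T$ for all
$T\in\cF$ that are disjoint from each other and from $W$, and whose union has
maximum degree at most $\eps n$.
\end{prop}

The random triples will cover most pairs, but not all of them. We cover the
remaining pairs by triples of $G$ whose other two pairs come from a sparse
graph reserved in advance. This graph is constructed in
Section~\ref{sec:reservoir}.

\begin{prop}[Reservoir Lemma]\label{prop:reservoir}
For all $\alpha,\xi\in(0,1)$ there exists $\delta>0$ such that for every
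$3$-graph $G$ with $\delta_2(G)\ge\alpha n$ there is a graph $X$ with
$\Delta(X)\le2\xi n$ that has the following property.

For every graph $Y$ disjoint from $X$ with $\Delta(Y)\le\delta n$ there is some
$X'\subseteq X$ such that $Y\cup X'$ is $G$-decomposable.
\end{prop}

The unused part of the reservoir has to be absorbed. The next statement, proved
in Section~\ref{sec:absorb}, is the only place where the Booster Lemma is
applied.

\begin{prop}[Absorbing Lemma]\label{prop:absorb}
For every $\alpha\in(0,1)$ there exists $\xi\in(0,1/1000)$ with the following
property. Let $G$ be a $3$-graph with $\delta_2(G)\ge\alpha n$ and let $X$ be a
graph with $\Delta(X)\le2\xi n$.

Then a.a.s., for $H=G\cup\Gr(n,6/n)$, there is a graph $A$ disjoint from $X$
with $\Delta(A)\le n/200$ such that $A\cup L$ is $H$-decomposable for every
divisible graph $L\subseteq X$.
\end{prop}

The last proposition does not involve $G$, and it is the only one that requires
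a large constant in the probability. Its proof occupies
Section~\ref{sec:cover}.

\begin{prop}[Covering Lemma]\label{prop:cover}
For every $\delta\in(0,1)$ there exists $C'$ such that the following holds for
every graph $K$ of minimum degree at least $0.99n$. A.a.s.\ there is a graph
$Y\subseteq K$ with $\Delta(Y)\le\delta n$ such that $K\sm Y$ is
$\Gr(n,C'/n)$-decomposable.
\end{prop}

These statements fit together as follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\alpha$, take $\xi$ from Proposition~\ref{prop:absorb}, then
$\delta\in(0,1)$ from Proposition~\ref{prop:reservoir}, and then $C'$ from
Proposition~\ref{prop:cover}. Put $C=C'+6$. For $p\ge C/n$ we may assume that
$\Gr(n,p)$ contains independent copies $R_1$ of $\Gr(n,6/n)$ and $R_2$ of
$\Gr(n,C'/n)$.

Let $n$ be admissible, let $\delta_2(G)\ge\alpha n$, and write
$H=G\cup R_1\cup R_2$. Fix a reservoir $X$ for $G$. Exposing $R_1$, we a.a.s.\
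obtain a graph $A$ as in Proposition~\ref{prop:absorb}. The case $L=\emptyset$
shows that $A$ is divisible.

The graph $K=K_n\sm(X\cup A)$ has minimum degree at least $0.99n$ and is
independent of $R_2$. So a.a.s.\ there is $Y\subseteq K$ with
$\Delta(Y)\le\delta n$ such that $K\sm Y$ is $R_2$-decomposable. Choose
$X'\subseteq X$ such that $Y\cup X'$ is $G$-decomposable, and put $L=X\sm X'$.
Now $K_n$ is the disjoint union of the four graphs
\[
 K\sm Y,\qquad Y\cup X',\qquad A,\qquad L .
\]
Since $K_n$ and the first three graphs are divisible, so is $L$. Thus $A\cup L$
is $H$-decomposable, and hence so is $K_n$.
\end{proof}

\section{Preliminaries}

We collect one counting lemma for the deterministic part and two tail bounds
for the random part.

\subsection{Joint neighbourhoods and blow-ups}
For a $3$-graph $G$ put $N(uv)=\{w\colon uvw\in G\}$, with the convention that
$N(uu)=\emptyset$. We abbreviate
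\[
 N(u,u';v,v')=N(uv)\cap N(uv')\cap N(u'v)\cap N(u'v').
\]
To show that such sets are often large, we use supersaturation in the following
standard form.

\begin{lemma}\label{lem:blowup}
Let $S\subseteq V^\ell$ with $|S|\ge dn^\ell$, and let $j_1,\dots,j_\ell$ be
positive integers. Then there are at least
$d^{\,j_1\cdots j_\ell}n^{j_1+\dots+j_\ell}$ ways to choose vertices $v_i^h$
for $i\le\ell$ and $h\le j_i$, not necessarily distinct, such that all tuples
$(v_1^{h_1},\dots,v_\ell^{h_\ell})$ belong to $S$.
\end{lemma}

\begin{proof}
Consider a set of tuples of density $d'$. Replace one coordinate by $j$ copies,
and require that each copy, together with the other coordinates, gives a tuple
of the set. By Jensen's inequality the new set has density at least $(d')^j$.
Do this for each of the $\ell$ original coordinates in turn.
\end{proof}

\subsection{Concentration inequalities}
Besides Chernoff's inequality we need two results. The first is a special case
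of the polynomial concentration theorem of Kim and Vu~\cite{KV}, obtained by
taking $\lambda=\log^2n$ there. For a set $S$ of variables, $D_Sf$ denotes the
partial derivative of $f$ with respect to all variables in $S$.

\begin{theorem}[Kim and Vu]\label{thm:kv}
Let $M$ be a constant. Let $f$ be a multilinear polynomial of degree at most
four with non-negative coefficients in at most $n^4$ independent Bernoulli
variables. Suppose that $\EE f\le Mn$, and that $\EE D_Sf\le M$ for every
non-empty set $S$ of variables. Then
$\PP(|f-\EE f|>n^{2/3})\le n^{-5}$ for large $n$.
\end{theorem}

The second is the bounded differences inequality for Bernoulli variables
(see~\cite{McD,War}).

\begin{theorem}\label{thm:bd}
Let $f$ be a function of independent Bernoulli variables whose expectations sum
to at most $\mu$. If changing any one variable changes $f$ by at most $c$, then
for every $s>0$ we have
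\[
 \PP(|f-\EE f|\ge s)\le2\exp\Bigl(-\frac{s^2}{2c^2\mu+2cs/3}\Bigr).
\]
\end{theorem}

\section{Proof of the Booster Lemma}\label{sec:booster}

A booster for $xyz$ is built by moving $y$ to a new vertex $y'$ and then $z$ to
a new vertex $z'$, in such a way that $xy'z'$ is one of the random triples.
Each move uses eight triples of $G$ and two random triples that share a pair.
We first describe a move, and then show that for almost all triples $G$
supports many ways of making the two moves. After that we bring in the random
triples. The exceptional triples are dealt with at the end of the section.

Throughout this section $G$ is a $3$-graph with $\delta_2(G)\ge\alpha n$, and
\[
 \gamma=\alpha^3/8,\qquad \zeta=(\gamma\alpha^5)^{18}/3 .
\]

\begin{lemma}\label{lem:move}
Let $H\supseteq G$, and let $u,u',v,v',w,w',c,d$ be distinct vertices with
\[
 c\in N(u,u';v,v'),\qquad d\in N(u,u';w,w'),\qquad uv'w',\,u'v'w'\in H .
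\]
Let $E$ be the graph consisting of the seven pairs
\[
 u'v,\quad u'w,\quad uv',\quad uw',\quad u'v',\quad u'w',\quad v'w',
\]
the four pairs joining $c$ to $u,u',v,v'$, and the four pairs joining $d$ to
$u,u',w,w'$. Then both $E$ and $(E\cup\partial(uvw))\sm\partial(u'vw)$ are
$H$-decomposable.
\end{lemma}

\begin{proof}
The first graph is decomposed by the triples
$cuv'$, $cu'v$, $duw'$, $du'w$, $u'v'w'$, and the second by
$cuv$, $cu'v'$, $duw$, $du'w'$, $uv'w'$.
\end{proof}

A \emph{frame} for an ordered triple $(x,y,z)$ of distinct vertices is a tuple
$(y',z',s,t,s',t')\in V^6$ such that each of the four sets
\begin{equation}\label{eq:hubs}
 N(y,y';x,s),\qquad N(y,y';z,t),\qquad N(z,z';x,s'),\qquad N(z,z';y',t')
\end{equation}
has size at least $\zeta n$. We call $(x,y,z)$ \emph{flexible} if it has at
least $\zeta n^6$ frames. It is important that the next lemma holds for every
vertex $x$, without exceptions.

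\begin{lemma}\label{lem:flex}
For every $x\in V$ there are fewer than $\gamma n^2$ pairs $(y,z)$ such that
$x,y,z$ are distinct and $(x,y,z)$ is not flexible.
\end{lemma}

\begin{proof}
Let $\cB$ be the set of these pairs and suppose that $|\cB|\ge\gamma n^2$. Let
$S$ be the set of tuples $(y,z,c_1,c_2,c_3,s,s')$ with $(y,z)\in\cB$ and
\[
 c_1\in N(xy),\quad c_2\in N(yz),\quad c_3\in N(xz),\quad
 s\in N(yc_1),\quad s'\in N(zc_3).
\]
The codegree condition gives $|S|\ge\gamma\alpha^5n^7$. Apply
Lemma~\ref{lem:blowup}, replacing the first coordinate by three copies
$y,y',t'$, the second by three copies $z,z',t$, and $c_2$ by two copies
$c_2,c_4$. We obtain at least $(\gamma\alpha^5)^{18}n^{12}=3\zeta n^{12}$
tuples. In each of them $(y,z)\in\cB$, and $c_1,c_2,c_3,c_4$ belong,
respectively, to the four sets in~\eqref{eq:hubs}.

Hence some $(y,z)\in\cB$ occurs in at least $3\zeta n^{10}$ of these tuples.
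Since $(x,y,z)$ is not flexible, its frames account for fewer than
$\zeta n^6\cdot n^4$ of them. The other choices of $(y',z',s,t,s',t')$ account
for at most $n^6\cdot\zeta n^4$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:special}
For all $\alpha,\eps\in(0,1)$ there exists $\sigma>0$ such that the statement
of Proposition~\ref{prop:booster} holds with $\sigma$ in place of $\rho$,
provided that every triple in $\cF$ has a flexible ordering.
\end{lemma}

\begin{proof}
Put $\theta=\zeta/5000$, and let $\sigma$ be sufficiently small in terms of
$\theta$ and $\eps$. Fix a flexible ordering of each member of $\cF$. Note that
$|\cF|\le\sigma n^2/3$.

\step{Diamonds}
A \emph{diamond} is an ordered quadruple $(u,u',v,w)$ of distinct vertices. Its
\emph{base} is $(v,w)$, and its \emph{triples} are $uvw$ and $u'vw$. Let $\cD$
contain each diamond independently with probability $\theta/n^2$. We can couple
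$\cD$ with $\Gr(n,6/n)$ in such a way that
\begin{equation}\label{eq:coupling}
 \begin{gathered}
 \text{if a diamond in $\cD$ shares its base with no other diamond in $\cD$,}\\
 \text{then both of its triples belong to $\Gr(n,6/n)$.}
 \end{gathered}
\end{equation}

To see this, take independently for each ordered pair $(v,w)$ a random set
$S_{vw}\subseteq V\sm\{v,w\}$ containing each vertex with probability $1/n$.
The triples $uvw$ with $u\in S_{vw}$ form a binomial random $3$-graph with edge
probability at most $6/n$. The event $|S_{vw}|\ge2$ has probability
$1-2/\mathrm e+o(1)>1/4$. The event that $\cD$ has exactly one diamond with
base $(v,w)$ has probability at most $\theta$. So, using independent extra
randomness for each base, we may let the second event imply the first. When the
second event occurs, we take for $(u,u')$ a uniformly random ordered pair of
distinct elements of $S_{vw}$. By symmetry, the diamond $(u,u',v,w)$ has the
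correct distribution.

Let $\Gamma$ be the graph of all pairs contained in a diamond of $\cD$. The
expected number of diamonds in $\cD$ containing a given vertex is at most
$4\theta n$. By Chernoff's inequality, a.a.s.
\begin{equation}\label{eq:Gamma}
 \Delta(\Gamma)\le15\theta n .
\end{equation}

\step{Clean candidates}
Fix $T=(x,y,z)\in\cF$ and call its vertices \emph{roots}. Consider a frame
$(y',z',s,t,s',t')$ together with one more vertex $x'$. Among the ten vertices
involved, we call the $42$ pairs other than $xy$, $xz$, $yz$ \emph{relevant}.
The tuple $(x',y',z',s,t,s',t')$ is a \emph{candidate} for $T$ if the ten
vertices are distinct and no relevant pair lies in $W$. The number of
candidates is at least
\[
 \zeta n^7-42\sigma n^7-O(n^6)\ge\zeta n^7/2 .
\]
With a candidate we associate the three diamonds
\[
 a_1=(y,y',s,t),\qquad a_2=(z,z',s',t'),\qquad a_3=(x,x',y',z').
\]
Each of them contains exactly one root, so all of its pairs are relevant. The
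candidate is \emph{present} if $a_1,a_2,a_3\in\cD$. It is \emph{clean} if,
moreover, no diamond in $\cD\sm\{a_1,a_2,a_3\}$ contains a relevant pair.

\begin{claim}\label{clm:many}
A.a.s.\ every $T\in\cF$ has at least $\zeta\theta^3n/4$ clean candidates.
\end{claim}

\begin{proof}
Let $Z_1$ be the number of present candidates for $T$. Let $Z_2$ count the
pairs consisting of a present candidate and a diamond
$a_4\in\cD\sm\{a_1,a_2,a_3\}$ that contains one of its relevant pairs. There
are at least $Z_1-Z_2$ clean candidates. Since a pair lies in at most $12n^2$
diamonds,
\[
 \zeta\theta^3n/2\le\EE Z_1\le\theta^3n
 \qquad\text{and}\qquad
 \EE Z_2\le\theta^3n\cdot42\cdot12\,\theta=504\,\theta^4n .
\]

Both $Z_1$ and $Z_2$ are multilinear polynomials in the indicator variables of
the diamonds. To bound the expectation of a derivative, we prescribe some of
the diamonds $a_i$ and estimate the expected number of completions. The
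prescribed diamonds can be assigned to their roles in at most $24$ ways.

If one of $a_1,a_2,a_3$ is prescribed, then four vertices of the candidate
remain free and two more diamonds are required. If two of them are prescribed,
then at most two vertices remain free and one more diamond is required. If all
three are prescribed, the candidate is determined. In each case the expected
number of completions to a present candidate is at most $1$. For $Z_2$, the
choice of $a_4$ contributes a further factor of at most $504\,\theta\le1$,
unless $a_4$ is prescribed too. Finally, if only $a_4$ is prescribed, then one
of the seven entries of the candidate lies in $a_4$. The expected number of
such present candidates is at most $28n^6(\theta/n^2)^3\le28$.

So Theorem~\ref{thm:kv} applies to both polynomials. With probability at least
$1-2n^{-5}$ we have
\[
 Z_1-Z_2\ge(\zeta/2-504\,\theta)\theta^3n-2n^{2/3}\ge\zeta\theta^3n/4 ,
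\]
and a union bound over $\cF$ proves the claim.
\end{proof}

From now on we fix an outcome satisfying~\eqref{eq:Gamma} and
Claim~\ref{clm:many}. The rest of the argument is deterministic.

\begin{claim}\label{clm:spread}
For each $T\in\cF$, every vertex is an entry of at most seven clean candidates
for $T$.
\end{claim}

\begin{proof}
It suffices to show that two clean candidates that agree in one entry are
equal. Suppose this entry belongs to the $i$-th diamond. Then the $i$-th
diamonds of the two candidates share a relevant pair, formed by this entry and
a root. As the first candidate is clean, the $i$-th diamond of the second
candidate is one of the three diamonds of the first. Since it starts with the
$i$-th of the roots $y,z,x$, the two $i$-th diamonds coincide. Now $y'$ belongs
to both $a_1$ and $a_3$, and $z'$ belongs to both $a_2$ and $a_3$. Repeating
the argument therefore shows that all three diamonds coincide.
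\end{proof}

\step{From a candidate to a booster}
Consider a clean candidate for $T=(x,y,z)$. By~\eqref{eq:coupling} the five
triples
\[
 yst,\qquad y'st,\qquad zs't',\qquad z's't',\qquad xy'z'
\]
belong to $H$. Let $c_1,\dots,c_4$ be four new distinct vertices, called
\emph{hubs}, taken from the respective sets in~\eqref{eq:hubs}. We apply
Lemma~\ref{lem:move} twice, with $(u,u',v,v',w,w',c,d)$ equal to
\[
 (y,y',x,s,z,t,c_1,c_2)\qquad\text{and}\qquad(z,z',x,s',y',t',c_3,c_4).
\]
This yields two graphs $E_1$ and $E_2$ that are disjoint from each other and
from $\partial T$. Their union $B$ is $H$-decomposable. Moreover,
$B\cup\partial T$ is the disjoint union of
\[
 (E_1\cup\partial(xyz))\sm\partial(xy'z),\qquad
 (E_2\cup\partial(xy'z))\sm\partial(xy'z'),\qquad
 \partial(xy'z'),
\]
and each of these graphs is $H$-decomposable. Hence $B$ is an $H$-booster for
$T$.

Define the \emph{footprint} of $B$ to consist of
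\begin{itemize}
\item all pairs inside $a_1$, $a_2$, and $a_3$,
\item the \emph{extra pair} $y'z$, and
\item the sixteen \emph{hub pairs}, that is, the pairs of $B$ containing a hub.
\end{itemize}
The footprint contains $B$ and has $14$ vertices. The extra pair is relevant
and lies in none of $a_1,a_2,a_3$. As the candidate is clean, it is not in
$\Gamma$.

\step{Choosing disjoint boosters}
We treat the members of $\cF$ one at a time, keeping the footprints disjoint
from each other and from $W$. All hub pairs will be chosen outside $\Gamma$.
Let $U$ be the union of the footprints chosen so far. A vertex is \emph{heavy}
if it has been a non-root vertex of at least $\sqrt\sigma n$ footprints, and we
never use a heavy vertex as a non-root vertex again. Thus at every moment there
are at most $11|\cF|/(\sqrt\sigma n)\le4\sqrt\sigma n$ heavy vertices, and
\[
 \Delta(U)\le13(\sigma n+\sqrt\sigma n+1)\le27\sqrt\sigma n .
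\]

Let $T$ be the next triple. At most $85\sqrt\sigma n$ vertices are heavy or
adjacent in $U$ to a root. Since $7\cdot85\sqrt\sigma<\zeta\theta^3/4$,
Claims~\ref{clm:many} and~\ref{clm:spread} provide a clean candidate for $T$
that has none of these vertices as an entry. Its relevant pairs avoid $W$, and
its extra pair avoids $U$.

We check that the pairs inside $a_1,a_2,a_3$ avoid $U$ as well. Suppose that
one of them lies in $U$. As it belongs to $\Gamma$, it is neither a hub pair
nor an extra pair of an earlier footprint. So it lies in a diamond $a\in\cD$
that was used earlier. The present candidate is clean, whence
$a\in\{a_1,a_2,a_3\}$. But all pairs inside $a$ belong to $U$, and one of them
joins a root to an entry of the candidate. This contradicts our choice.

Finally we choose the four hubs in turn. Each must be new and not heavy, and
its four hub pairs must avoid $\Gamma\cup W\cup U$. This excludes at most
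\[
 14+4\sqrt\sigma n+4(15\theta+\sigma+27\sqrt\sigma)n<\zeta n
\]
vertices, so the choice is possible by the definition of a frame. Hence the
procedure runs to its end. The union of the boosters is contained in $U$, and
$\Delta(U)\le27\sqrt\sigma n\le\eps n$.
\end{proof}

It remains to remove the assumption of flexibility. We do so by attaching an
octahedron to each triple.

\begin{proof}[Proof of Proposition~\ref{prop:booster}]
Let $\sigma\le\eps/2$ be given by Lemma~\ref{lem:special} for $\alpha$ and
$\eps/2$, and let $\rho$ be sufficiently small in terms of $\alpha$ and
$\sigma$. For each $T=xyz\in\cF$ in turn we select distinct vertices
\[
 a\in N(yz),\qquad b\in N(xz),\qquad c\in N(xy)
\]
outside $T$, subject to three conditions:
\begin{enumerate}
\item[(i)] $(x,b,c)$, $(y,a,c)$, $(z,a,b)$, and $(a,b,c)$ are flexible;
\item[(ii)] the graph $O_T=\partial(xbc)\cup\partial(yac)\cup\partial(zab)$ is
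disjoint from the union $U$ of $W$ and all earlier graphs $O_{T'}$;
\item[(iii)] none of $a,b,c$ has been selected $\sqrt\rho n$ or more times
before.
\end{enumerate}
At every moment at most $3|\cF|/(\sqrt\rho n)\le\sqrt\rho n$ vertices are
forbidden by~(iii), and
\[
 \Delta(U)\le\rho n+4(\rho n+\sqrt\rho n+1)\le10\sqrt\rho n .
\]
There are at least $\alpha^3n^3$ choices for $(a,b,c)$, and $O(n^2)$ of them
repeat a vertex or meet $T$. By Lemma~\ref{lem:flex}, condition~(i) excludes at
most $4\gamma n^3=\alpha^3n^3/2$ further choices. Conditions~(ii) and~(iii)
exclude at most $93\sqrt\rho n^3$. So the selection is always possible.

Let $W'$ be the final graph $U$, and let $\cF'$ consist of all the triples
occurring in~(i). These are triangles of $W'$. Every vertex lies in at most as
many of the four triples belonging to $T$ as it has neighbours in $O_T$, and
hence $\Delta(\cF')\le\Delta(W')\le\sigma n$. Both $W'$ and $\cF'$ were chosen
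without reference to the random triples. So Lemma~\ref{lem:special} a.a.s.\
provides disjoint $H$-boosters $B'_S$ for all $S\in\cF'$ that avoid $W'$ and
whose union has maximum degree at most $\eps n/2$.

For $T=xyz\in\cF$ put
\[
 B_T=O_T\cup B'_{xbc}\cup B'_{yac}\cup B'_{zab}\cup B'_{abc}.
\]
This graph is the disjoint union of $B'_{abc}$ and the three graphs
$B'_S\cup\partial S$ with $S\in\{xbc,yac,zab\}$, so it is $H$-decomposable. On
the other hand,
\[
 O_T\cup\partial T=\partial(ayz)\cup\partial(bxz)\cup\partial(cxy)
 \cup\partial(abc),
\]
and the first three of these triples belong to $G$. What they leave of
$B_T\cup\partial T$ is the disjoint union of $B'_{abc}\cup\partial(abc)$,
$B'_{xbc}$, $B'_{yac}$, and $B'_{zab}$. Thus $B_T$ is an $H$-booster for $T$.
These boosters are disjoint from each other and from $W$, and their union has
maximum degree at most $\sigma n+\eps n/2\le\eps n$.
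\end{proof}

\section{Proof of the Reservoir Lemma}\label{sec:reservoir}

\begin{proof}[Proof of Proposition~\ref{prop:reservoir}]
Choose $\delta$ with $8\sqrt\delta<\alpha\xi^2/2$. Let $X$ contain each pair
independently with probability $\xi$. By Chernoff's inequality and a union
bound, there is an outcome with $\Delta(X)\le2\xi n$ in which every pair $uv$
has at least $\alpha\xi^2n/2$ vertices $w\in N(uv)$ with $uw,vw\in X$. Fix such
an outcome.

Given $Y$, we go through its edges $uv$ and assign to each of them such a
vertex $w$. We require that $uw$ and $vw$ have not been used before, and that
$w$ has been assigned fewer than $\sqrt\delta n$ times. Since
$|Y|\le\delta n^2$, the second requirement excludes at most $\sqrt\delta n$
vertices. Every vertex lies in at most $\delta n+2(\sqrt\delta n+1)$ used pairs
of $X$. Altogether at most $8\sqrt\delta n$ vertices are excluded, so a
suitable $w$ always exists. The triples $uvw$ decompose $Y\cup X'$, where $X'$
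is the set of used pairs.
\end{proof}

\section{Proof of the Absorbing Lemma}\label{sec:absorb}

If all triples were available, the desired graph $A$ would be supplied by the
following theorem. It is the case $q=3$, $r=2$ of the Refined Efficient
Omni-Absorber Theorem in~\cite{DP}.

\begin{theorem}[Delcourt and Postle]\label{thm:dp}
There is a constant $C_0\ge1$ with the following property. For every graph
$X\subseteq K_n$ with $\Delta(X)\le n/C_0$ there are a graph
$A_0\subseteq K_n\sm X$ and a family $\cF$ of triangles of $X\cup A_0$ such
that
\begin{enumerate}
\item[(i)] $\Delta(A_0)\le C_0\max\{\Delta(X),\sqrt n\log n\}$,
\item[(ii)] every edge of $X\cup A_0$ lies in at most $C_0$ members of $\cF$,
and
\item[(iii)] $A_0\cup L$ is $\cF$-decomposable for every divisible graph
$L\subseteq X$.
\end{enumerate}
\end{theorem}

By~(ii) the family $\cF$ is so sparse that each of its members can be given a
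booster of its own.

\begin{proof}[Proof of Proposition~\ref{prop:absorb}]
Let $\rho$ be given by Proposition~\ref{prop:booster} for $\alpha$ and
$\eps=1/400$. Choose $\xi>0$ with
\[
 2C_0(C_0+1)\xi\le\min\{\rho,1/500\}.
\]
Apply Theorem~\ref{thm:dp} to $X$ and put $W=X\cup A_0$. Then
$\Delta(A_0)\le2C_0\xi n\le n/500$ and $\Delta(W)\le2(C_0+1)\xi n\le\rho n$.
By~(ii), also $\Delta(\cF)\le C_0\Delta(W)\le\rho n$. Hence
Proposition~\ref{prop:booster} a.a.s.\ yields disjoint $H$-boosters $B_T$ for
all $T\in\cF$ that avoid $W$. Put
\[
 A=A_0\cup\bigcup_{T\in\cF}B_T .
\]
This graph is disjoint from $X$, and $\Delta(A)\le n/500+n/400\le n/200$.

Let $L\subseteq X$ be divisible. By~(iii), some subfamily $\cF_L\subseteq\cF$
decomposes $A_0\cup L$. Then $A\cup L$ is the disjoint union of the graphs
$B_T\cup\partial T$ for $T\in\cF_L$ and the graphs $B_T$ for
$T\in\cF\sm\cF_L$. All of them are $H$-decomposable.
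\end{proof}

\section{Proof of the Covering Lemma}\label{sec:cover}

We use a bounded number of rounds of R\"odl's nibble~\cite{Rod}. The leftover
has to be much sparser than the complement of $K$, so we first correct the
irregularities of $K$ by weighting its triangles. Both steps are standard. We
include them because we need to know that $O(n^2)$ random triples suffice.

\subsection{Fractional decompositions}
For a weight function $w$ on the triangles of a graph and an edge $e$, we write
$w(e)$ for the total weight of the triangles containing $e$. The proof of the
next lemma uses the edge gadgets of Barber, K\"uhn, Lo, Montgomery, and
Osthus~\cite{BKLMO}, in the manner of the regularity boosting in~\cite{GKLO}.

\begin{lemma}\label{lem:frac}
If $K$ has minimum degree at least $0.99n$, then its triangles can be given
weights $w(T)\in[0,2/n]$ such that $w(e)=1$ for every $e\in K$.
\end{lemma}

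\begin{proof}
Every edge $e$ lies in $t_e\in[0.98n,n]$ triangles and in $k_e\ge n^3/7$ copies
of $K_5$. For such a copy $J$, define $\psi_{e,J}$ on the triangles of $J$ by
$\psi_{e,J}(T)=-1/6$ if $|T\cap e|=1$ and $\psi_{e,J}(T)=1/3$ otherwise. On all
other triangles let $\psi_{e,J}$ vanish. Then $\psi_{e,J}(e)=1$. Every other
edge of $J$ lies in one triangle of weight $1/3$ and two of weight $-1/6$, and
so it receives total weight $0$. Therefore
\[
 w=\frac1n+\sum_{e\in K}\frac{1-t_e/n}{k_e}\sum_{J\supseteq e}\psi_{e,J}
\]
satisfies $w(e)=1$ for every $e\in K$. A triangle lies in at most $n^2/2$
copies of $K_5$, each of which has ten edges. Consequently
\[
 \Bigl|w(T)-\frac1n\Bigr|
 \le\frac{n^2}2\cdot10\cdot\frac{0.02\cdot7}{n^3}\cdot\frac13<\frac1n .
 \qedhere
\]
\end{proof}

\subsection{The nibble}
We now analyse a single round. Degrees in a graph $K$ are denoted by $d_K$, and
all error terms are uniform over edges and vertices.

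\begin{lemma}\label{lem:nibble}
Fix $\tau\in(0,1)$ and $M\ge1$. Let the triangles of a graph $K$ have weights
$w(T)\in[0,M/n]$ with $w(e)=1+o(1)$ for all $e\in K$. Sample each triangle $T$
independently with probability $\tau w(T)$. Let $K'$ consist of the edges lying
in no sampled triangle, and let $\cM$ consist of the sampled triangles that
share no edge with another sampled triangle. Then a.a.s.\ the following hold.
\begin{enumerate}
\item[(a)] The restriction $w'$ of $\mathrm e^{2\tau}w$ to the triangles of
$K'$ satisfies $w'(e)=1+o(1)$ for all $e\in K'$.
\item[(b)] Every vertex $v$ satisfies
$d_{K'}(v)\le\mathrm e^{-\tau}d_K(v)+o(n)$.
\item[(c)] Every vertex $v$ lies in at most $3\tau^2d_K(v)+o(n)$ edges of
$K\sm K'$ that are not covered by $\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $uv\in K$, let $f_{uv}$ be the total weight of those triangles $uvz$ for
which neither $uz$ nor $vz$ lies in a sampled triangle other than $uvz$. If
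$uv\in K'$, then $w'(uv)=\mathrm e^{2\tau}f_{uv}$. The triangles other than
$uvz$ that contain $uz$ or $vz$ have total weight $2+o(1)$, and each has weight
$o(1)$. Hence $\EE f_{uv}=\mathrm e^{-2\tau}+o(1)$. Only the triangles
containing $u$ or $v$ affect $f_{uv}$. Their sampling probabilities sum to
$O(n)$, and each changes $f_{uv}$ by at most $2M/n$. Theorem~\ref{thm:bd} with
$s=n^{-1/3}$ and a union bound give~(a).

Similarly, $\EE d_{K'}(v)=(\mathrm e^{-\tau}+o(1))d_K(v)$. This degree depends
only on the triangles containing $v$, and each of them changes it by at most
$2$. So~(b) follows from Theorem~\ref{thm:bd} with $s=n^{2/3}$.

For~(c), let $g_v$ count the ordered pairs $(T,T')$ of distinct sampled
triangles that share an edge and satisfy $v\in T$. At most $2g_v$ edges are
counted in~(c). The triangles containing $v$ have total weight
$(1/2+o(1))d_K(v)$, and those sharing an edge with a given triangle have total
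weight at most $3+o(1)$. Thus $\EE g_v\le(3/2+o(1))\tau^2d_K(v)$, and all
derivatives of the quadratic polynomial $g_v$ have expectation $O(1)$.
Theorem~\ref{thm:kv} and a union bound give~(c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Put
\[
 \tau=\delta/20,\qquad m=\lceil\tau^{-1}\ln(4/\delta)\rceil,\qquad
 M=2\mathrm e^{2\tau m},\qquad C'=mM .
\]
Start with $K$ and the weights from Lemma~\ref{lem:frac}, and apply
Lemma~\ref{lem:nibble} $m$ times, each time passing from $(K,w)$ to $(K',w')$.
By~(a), and since $m$ is a constant, a.a.s.\ the hypotheses hold in every
round, with all weights at most $M/n$. So the triangles sampled in each round
can be obtained by thinning a fresh copy of $\Gr(n,M/n)$. We may assume that
$\Gr(n,C'/n)$ contains these $m$ independent copies.

The triangles in the families $\cM$ of all rounds are pairwise edge-disjoint.
Let $Y$ consist of the edges of $K$ that they leave uncovered. By~(b) and~(c),
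\[
 \Delta(Y)\le\mathrm e^{-\tau m}n+3\tau^2\sum_{i\ge0}\mathrm e^{-\tau i}n+o(n)
 \le\Bigl(\frac\delta4+6\tau+o(1)\Bigr)n\le\delta n . \qedhere
\]
\end{proof}

\end{document}
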